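\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\r{\mathbb R}
\def\z{\mathbb Z}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}{Problem}

\title[Rigidity of periodic Klein sails]{Rigidity of periodic Klein sails and Arnold's conjecture on torus decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which integer characteristics determine a multidimensional continued fraction in the sense of Klein. We disprove Arnold's conjecture that a periodic sail is determined by the integer-affine types of its faces and their integer distances to the origin. We prove that, once the gluing of the faces and the integer sines of the dihedral angles are given, a periodic two-dimensional sail is determined up to at most two possibilities, and uniquely outside one explicit combinatorial case. In every dimension we obtain a Lagrange theorem in terms of volumes, distances and sines alone. We also prove a Gauss--Bonnet formula for periodic two-dimensional sails and settle Karpenkov's three conjectures on their faces: two are true and one is false.
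\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction and background}

A one-dimensional continued fraction is determined by the integer lengths of the edges of its sail and the integer sines of its angles. It is algebraic exactly when these numbers are periodic. V.~I.~Arnold asked for multidimensional analogues of both statements. In this paper we extend the second statement to all dimensions. We extend the first one, up to a twofold ambiguity in an exceptional case, to periodic sails of dimension two, and we show that the conjectured form of this extension is wrong.

\subsection{General definitions}

A point of $\r^{n+1}$ is {\it integer} if it belongs to $\z^{n+1}$. A covector is {\it integer} if it takes integer values at integer points. Linear and affine transformations mapping $\z^{n+1}$ onto itself are called {\it integer-linear} and {\it integer-affine}. The {\it integer volume} $\Vol(P)$ of a polytope with integer vertices is its volume, normalized so that the smallest integer simplex of the same dimension in its plane has volume $1$. A point has volume $1$. The same terms apply to any other lattice of full rank.

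Let $F$ be an $n$-dimensional integer polytope whose plane misses the origin. Denote by $\nu_F$ the covector equal to $1$ on $F$. The {\it integer distance} from $F$ to the origin is the positive integer $r_F$ for which $r_F\nu_F$ is a primitive integer covector. The pyramid $\conv(0,F)$ is {\it completely empty} if all its nonzero integer points lie in $F$. A polytope is {\it empty} if its only integer points are its vertices.

\subsection{Sails and their periods}

Let $C\subset\r^{n+1}$ be a closed simplicial cone of full dimension with vertex at the origin, and let $K$ be the convex hull of its nonzero integer points. The boundary $S$ of $K$ is the {\it sail} of $C$. Sails are {\it equivalent} if an integer-linear transformation takes one to the other.

{\it All sails in this paper are assumed nondegenerate}: the set $K$ is closed, is locally a polyhedron, lies in the interior of $C$, and has only compact proper faces. This holds if the hyperplanes bounding $C$ and its dual cone contain no nonzero integer points, see~\cite{Mou,KBook}. Then $K+C=K$, and every ray from the origin interior to $C$ meets $S$ exactly once. Faces of dimensions $n$ and $n-1$ are called {\it facets} and {\it ridges}; for $n=2$ we say {\it faces} and {\it edges}. For every facet $F$, the covector $\nu_F$ is positive on $C\setminus\{0\}$ and the pyramid $\conv(0,F)$ is completely empty.

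The {\it integer sine} $s_R$ of a ridge $R=F\cap F'$ is the index of the lattice generated by $r_F\nu_F$ and $r_{F'}\nu_{F'}$ in the lattice of all integer covectors of their span. It is also known as the integer angle between the planes of $F$ and $F'$.

A {\it period} of $S$ is an integer-linear transformation taking each edge of $C$ to itself. The sail is {\it periodic} if the group $\Xi$ of its periods has finitely many orbits of facets. In this case $\Xi\simeq\z^n$ and $S/\Xi$ is a torus. Periodic sails are precisely the algebraic ones, that is, the sails formed by the totally positive elements of lattices in totally real fields of degree $n+1$ (see~\cite{Tsu,Lac,KBook}).

\subsection{Integer characteristics of sails}

Arnold's problem of finding integer characteristics that determine a sail is recorded in~\cite[Problem~1]{KEx}. Following O.~N.~Karpenkov~\cite{KOpen}, we call the collection of integer-affine types of the faces of $S/\Xi$, together with their integer distances, the {\it torus decomposition} of $S$. The expected answer for periodic sails was the following.

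\smallskip
{\bf Conjecture (V.~I.~Arnold, see~\cite[Conjecture~10]{KOpen}).} {\it A periodic sail is determined up to equivalence by its torus decomposition.}
\smallskip

A version in which the adjacency of the faces is also given is~\cite[Conjecture~1]{KEx}. The faces themselves are the subject of another conjecture, which we consider in its original two-dimensional setting.

\smallskip
{\bf Conjecture (O.~N.~Karpenkov~\cite[Conjecture~12]{KOpen}, see also~\cite{KEx}).} {\it Every periodic sail has {\rm(a)} a triangular face, {\rm(b)} a face at integer distance $1$, and {\rm(c)} a face at integer distance greater than $1$.}
\smallskip

The two-dimensional faces at distance greater than $1$ were classified in~\cite{KPyr}. In particular, {\it in a two-dimensional sail all such faces are triangles} \cite[Theorem~B]{KPyr}. E.~I.~Korkina~\cite{Kor2} showed that two empty triangles at distance $1$ do not form a torus decomposition. It was not known whether a periodic sail can consist of quadrangles only~\cite{KOpen}. For $n=3$ statement (c) is false~\cite{KThree}. Recently G.~Aggarwal and K.~Andritsch~\cite{AA} gave evidence for (a): every totally real cubic order of large discriminant has some sail with a triangular face.

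Arnold also asked which local characteristics of a sail are periodic only for algebraic cones. A criterion was announced by Korkina~\cite{Kor1}, and was corrected and proved by O.~N.~German and E.~L.~Lakshtanov~\cite{GL}. It needs periodicity along one chain of vertices only. However, its data are the full integer-affine types of unions of consecutive edge stars, and for $n>2$ it restricts the eigenvalues of the maps that identify them. Our criterion needs periodicity in all directions, but it uses only two numbers for each facet and two for each ridge.

\subsection{Description of the paper}

Section~1 contains the statements. In Section~2 we show that the covectors $\nu_F$ satisfy a discrete Schr\"odinger equation, and we deduce the Lagrange theorem (Theorem~A). In Section~3 we prove the Gauss--Bonnet formula (Theorem~B) and Corollary~C. The rigidity theorem (Theorem~D), which is our main result, is proved in Section~4. The counterexamples (Theorem~E) are constructed in Section~5. Section~6 lists the questions that we leave open.

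\section{Formulation of main results}

\subsection{The Lagrange theorem in arbitrary dimension}

\begin{definition}
The {\it LLS-graph} of a sail is the graph whose nodes are the facets and whose arcs are the ridges. A facet $F$ is labelled by $(\Vol(F),r_F)$, and a ridge $R$ by $(\Vol(R),s_R)$. The LLS-graph is {\it periodic} if some abelian group of its label-preserving automorphisms has finitely many orbits of nodes.
\end{definition}

For $n=1$ this is the usual lattice length-sine (LLS) sequence.

\begin{thmA}
A sail of any dimension is periodic if and only if its LLS-graph is periodic. Up to equivalence, only finitely many sails have a given periodic LLS-graph.
\end{thmA}

\subsection{A Gauss--Bonnet formula}

\begin{thmB}
Every periodic two-dimensional sail satisfies
\begin{equation}\label{GB}
\sum_{R=F\cap F'}\frac{\Vol(R)\,s_R}{r_F\,r_{F'}}
=\sum_F \Vol(F)\Bigl(r_F-\frac1{r_F}\Bigr),
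\end{equation}
where the sums are taken over the edges and the faces of the torus $S/\Xi$.
\end{thmB}

This is a torus counterpart of the identity ``24'' of V.~Batyrev and K.~Schaller~\cite{BS} for three-dimensional polytopes with one interior integer point. The term $r-1/r$ is familiar from M.~Reid's Riemann--Roch formula~\cite{Reid}.

\begin{corC}
Let $S$ be a periodic two-dimensional sail.

{\rm 1.} The sail $S$ has a triangular face at integer distance greater than $1$.

{\rm 2.} The integer points of $S$ generate $\z^3$.

{\rm 3.} Up to equivalence, only finitely many periodic sails have the same torus decomposition as $S$.
\end{corC}

Thus statements (a) and (c) of Karpenkov's conjecture hold, and no periodic two-dimensional sail consists of quadrangles only.

\subsection{Rigidity of two-dimensional sails}

\begin{definition}
A {\it similarity} of two-dimensional sails is a homeomorphism that takes each face onto a face by an integer-affine map and preserves all the numbers $r_F$ and $s_R$. It is {\it trivial} if it is the restriction of an integer-linear transformation.

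A {\it net} in a sail $S$ is a graph formed by some edges of $S$, all of whose vertices have degree six, and which cuts $S$ into bounded discs with three sides each.
\end{definition}

Combinatorially, a net is the tiling of the plane by equilateral triangles.

\begin{thmD}
Let $S$ be a periodic two-dimensional sail.

{\rm 1.} If $S$ contains no net, then every similarity from $S$ to any sail is trivial.

{\rm 2.} In all cases, for any similarities $\Phi_1\colon S\to S_1$ and $\Phi_2\colon S\to S_2$ at least one of $\Phi_1$, $\Phi_2$, $\Phi_2\Phi_1^{-1}$ is trivial. So the sails similar to $S$ form at most two equivalence classes.
\end{thmD}

The assumption in the first item cannot be omitted, see Remark~\ref{golden}.

\subsection{Counterexamples}

\begin{thmE}
{\rm 1.} Let $x\ge3$ be an integer, and put $p_0=0$, $p_1=1$, $p_{j+1}=xp_j-p_{j-1}$. For every $j\ge3$ there exist two nonequivalent periodic two-dimensional sails, for each of which the torus $S/\Xi$ consists of one vertex, three edges, and two empty triangles at integer distances $1$ and $p_j$.

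{\rm 2.} There exists a periodic two-dimensional sail whose torus consists of two triangles at integer distances $2$ and $3$.
\end{thmE}

The first item disproves Arnold's conjecture, even when the adjacency of the faces is prescribed. Its smallest instance has distances $1$ and $8$. The second item disproves statement (b) of Karpenkov's conjecture.

\section{Proof of Theorem~A}

\subsection{The equation of a sail}

For a ridge $R=F\cap F'$ let $m_R$ be the primitive integer covector vanishing on $R$ and nonnegative on $F$. By convexity,
\begin{equation}\label{kappa}
\nu_{F'}-\nu_F=\kappa_R\,m_R\qquad\text{with }\kappa_R>0.
\end{equation}
Choose lattice coordinates $x_0,\dots,x_n$ in which $m_R=x_0$ and the plane of $R$ is $\{x_0=0,\ x_1=\rho\}$ with $\rho>0$. Then $\nu_F=x_1/\rho+ax_0$ for some $a$, and hence
\begin{equation}\label{sine}
s_R=r_Fr_{F'}\kappa_R/\rho .
\end{equation}

\begin{lemma}
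For every facet $F$ we have
\begin{equation}\label{main}
\sum_{R=F\cap F'}\frac{r_{F'}\Vol(R)}{s_R}\,(\nu_{F'}-\nu_F)=\Vol(F)\,\nu_F ,
\end{equation}
where $R$ runs over the ridges of $F$.
\end{lemma}

\begin{proof}
Let $y$ be an inner point of $F$. The polytopes $\conv(0,R,y)$ have integer volumes $\rho\Vol(R)m_R(y)$. They tile the pyramid $\conv(0,F)$ of volume $r_F\Vol(F)$. By~\eqref{kappa} and~\eqref{sine}, the two sides of~\eqref{main} therefore agree at $y$. Such points $y$ span $\r^{n+1}$.
\end{proof}

Equation~\eqref{main} is a form of Minkowski's relation for the facets of a polytope. For bounded polytopes, matrices of this kind were studied by L.~Lov\'asz~\cite{Lov} and I.~Izmestiev~\cite{Izm}.

\subsection{Positive solutions}

For every vector $y$, the function $f(F)=\nu_F(y)$ satisfies an equation
\begin{equation}\label{P}
f=Pf,\qquad (Pf)(F)=\sum_{F'\text{ adjacent to }F}P(F,F')f(F'),
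\end{equation}
in which $P(F,F')>0$ and $\sum_{F'}P(F,F')<1$. By~\eqref{main}, the coefficients depend only on the LLS-graph.

Consider any equation of this form on a connected locally finite graph. Suppose that it is invariant under an abelian group $H$ with finitely many orbits of nodes. We call a positive solution {\it multiplicative} if $f(\tau F)=e^{p(\tau)}f(F)$ for all $\tau\in H$. The homomorphism $p\colon H\to\r$ is its {\it exponent}. We shall use the following facts.

(P1) For any solution $f$, all connected components of the sets $\{f>0\}$ and $\{f<0\}$ are infinite. Indeed, at a node where $|f|$ is maximal on a finite component, \eqref{P} fails.

(P2) A nonnegative solution is either zero or positive. For each $\tau\in H$ there is a constant $c_\tau$ such that $f\circ\tau\le c_\tau f$ for all nonnegative solutions. Indeed, $P(F,F')f(F')\le f(F)$, the coefficients take finitely many values, and the graph distance from $F$ to $\tau F$ depends only on the orbit of $F$.

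(P3) Multiplicative solutions with different exponents are linearly independent, since they are eigenfunctions of $H$. Two of them, $f$ and $g$, with the same exponent are proportional: the ratio $f/g$ attains its maximum $c$, and (P2) applies to $cg-f$.

The next argument goes back to G.~Choquet and J.~Deny~\cite{CD}.

\begin{lemma}\label{logconvex}
Every positive solution satisfies $f(F)^2\le f(\tau F)f(\tau^{-1}F)$ for all $F$ and all $\tau\in H$.
\end{lemma}

\begin{proof}
The positive solutions equal to $1$ at a fixed node form a convex set. By the estimate in (P2), it is compact in the topology of pointwise convergence. Let $f$ be its extreme point. Both $g=(f\circ\tau)/(2c_\tau)$ and $f-g$ are positive solutions, so $g$ is proportional to $f$. Hence $f$ is multiplicative, and the inequality is an equality. By the Cauchy--Schwarz inequality, it persists under convex combinations, and it persists under limits. It remains to apply the Krein--Milman theorem.
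\end{proof}

\subsection{Periodicity and finiteness}

Let $g_0,\dots,g_n$ be vectors with determinant $\pm1$ that generate the edges of $C$. Put $f_k(F)=\nu_F(g_k)$. These are positive solutions of~\eqref{P}.

\begin{proposition}\label{periods}
Let an abelian group $H$ act on the LLS-graph of a sail with finitely many orbits of nodes. Then $f_0,\dots,f_n$ are multiplicative. Every $\tau\in H$ acts on the facets as a linear map $D_\tau$ that is diagonal in the basis $(g_k)$ and has an integer characteristic polynomial. For all $\tau$ in a subgroup of finite index, $D_\tau$ is a period.
\end{proposition}

\begin{proof}
The simplex $C\cap\{\nu_F\le1\}$ has normalized volume $1/(f_0(F)\cdots f_n(F))$ and contains $\conv(0,F)$. Hence
$$f_0(F)\cdots f_n(F)\le1 .$$
By Lemma~\ref{logconvex}, each sequence $\log f_k(\tau^jF)$, $j\in\z$, is convex. The sum of these $n+1$ sequences is bounded above, so it is constant. Therefore each of them is affine: $f_k(\tau^jF)=\mu_k^jf_k(F)$, where $\mu_0\cdots\mu_n=1$. For adjacent $F$ and $F'$, the ratio $f_k(\tau^jF)/f_k(\tau^jF')$ is bounded for $j\in\z$. So $\mu_k$ does not depend on $F$, and $f_k$ is multiplicative.

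Put $D_\tau g_k=\mu_k^{-1}g_k$. Then $\nu_{\tau F}=\nu_F\circ D_\tau^{-1}$, so $D_\tau K=K$ and $D_\tau F=\tau F$. The covectors $r_F\nu_F$ generate a sublattice $L$ of finite index in the lattice of integer covectors. All the maps $D_\tau$ preserve $L$, so their characteristic polynomials are integer. They permute the finitely many lattices containing $L$ with a given index. Hence a subgroup of finite index preserves the lattice of integer covectors, and so it preserves $\z^{n+1}$.
\end{proof}

This proves that a sail with a periodic LLS-graph is periodic. The converse is obvious.

Now fix the LLS-graph of a periodic sail with its group $H=\Xi\simeq\z^n$, and consider any sail with this graph. By (P2), the eigenvalues of $D_\tau$ are bounded in terms of $\tau$ and the graph. They are roots of monic integer polynomials of degree $n+1$ with all roots so bounded. Hence there are finitely many possibilities for the exponents of $f_0,\dots,f_n$. By (P3), there are finitely many possibilities for the family $(\nu_F)$ up to a real linear transformation.

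Fix this family. It determines $K$, and the equality $\Vol(\conv(0,F))=r_F\Vol(F)$ then determines the covolume of the lattice. So the dual lattice contains $L$ with a known index, which leaves finitely many choices. Theorem~A is proved. \qed

\section{Proof of Theorem~B and Corollary~C}

\subsection{A lemma on plane fans}

Let $\sigma$ be the angle spanned by primitive vectors $p,q\in\z^2$, where $d=\det(p,q)>0$. Let $p=u_0,u_1,\dots,u_{l+1}=q$ be the consecutive integer points on the bounded edges of $\conv(\sigma\cap\z^2\setminus\{0\})$. Consecutive points form bases of $\z^2$, and $u_{j-1}+u_{j+1}=b_ju_j$ with integer $b_j$. Put
$$\iota(\sigma)=\frac{\det(u_1,q)+\det(p,u_l)}d+\sum_{j=1}^l(b_j-3).$$
This number is invariant under $GL(2,\z)$.

\begin{lemma}\label{fan}
Let primitive vectors $w_1,\dots,w_k$, in counterclockwise order, cut the plane into angles $\sigma_i=(w_i,w_{i+1})$ with $d_i=\det(w_i,w_{i+1})>0$. Define $\beta_i$ by $w_{i-1}/d_{i-1}+w_{i+1}/d_i=\beta_iw_i$. Then
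$$\sum_i(\beta_i-3)+\sum_i\iota(\sigma_i)=-12 .$$
In particular, $\iota(\sigma)+\iota(\sigma')=0$ for supplementary angles $\sigma=(p,q)$, $\sigma'=(q,-p)$.
\end{lemma}

\begin{proof}
If all $d_i$ equal $1$, this is the classical formula $\sum\beta_i=3k-12$, see~\cite[\S2.5]{Ful}. In general, apply that formula to the fan refined by all the vectors $u_j$. The new neighbours of $w_i$ are
$$u^-=\frac{w_{i-1}+\det(w_{i-1},u^-)\,w_i}{d_{i-1}},\qquad
u^+=\frac{w_{i+1}+\det(u^+,w_{i+1})\,w_i}{d_i}.$$
So $\beta_i$ increases by $\det(w_{i-1},u^-)/d_{i-1}+\det(u^+,w_{i+1})/d_i$, and the formula follows. For the last statement take the fan $p,q,-p,-q$, for which all $\beta_i$ vanish.
\end{proof}

\subsection{Summation over the torus}

Triangulate the faces of $S$ in a $\Xi$-invariant way, using all their integer points as vertices. A face $F$ splits into $\Vol(F)$ triangles. The tetrahedron over each of them is empty and has volume $r_F$. The endpoints of any edge of the triangulation span an empty triangle with the origin, so they form a basis of the lattice in their linear span. Thus $\rho=1$ in~\eqref{sine}, that is,
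\begin{equation}\label{kappa2}
\kappa_R=s_R/(r_Fr_{F'}).
\end{equation}
Define $\kappa$ for all edges of the triangulation by~\eqref{kappa}, so that $\kappa=0$ inside the faces. The left-hand side of~\eqref{GB} equals $\sum\kappa$ over the edges of the triangulated torus.

At a vertex $x$, the adjacent triangles project to a complete fan in $\r^3/\r x$ with the lattice $\z^3/\z x$. The neighbours of $x$ project to primitive vectors, and a triangle at distance $r$ gives an angle with $d=r$.

Consider a triangle $xyz$ at distance $r$. By White's theorem~\cite{Whi}, an empty integer tetrahedron has two opposite edges lying in neighbouring parallel lattice planes. So, after renaming the vertices, there is an integer covector $w$ with $w(x)=0$ and $w(y)=w(z)=1$. At the vertex $x$, the images of $y$ and $z$ lie on the line $w=1$. Hence $l=r-1$, all $b_j$ equal $2$, and
$$\iota=\frac{2(r-1)}r-(r-1)=3-r-\frac2r .$$
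The lattice $\z^3\cap\ker w$ maps isomorphically onto both $\z^3/\z y$ and $\z^3/\z z$. The angles at $y$ and $z$ correspond to the supplementary angles $(z-y,x)$ and $(x,y-z)$ in it. So their contributions cancel, and the three angles of the triangle contribute $3-r-2/r$ in total.

Consider an edge $xy$ with adjacent triangles $xyp$ and $xyq$ at distances $r$ and $r'$. Then $p/r+q/r'=\bar\beta x+\beta y$, where $\beta$ and $\bar\beta$ are the numbers of Lemma~\ref{fan} for this edge at $x$ and at $y$. The covector equal to $1$ on $xyq$ takes the value $1+\kappa r$ at $p$. Therefore
$$\kappa=\beta+\bar\beta-\frac1r-\frac1{r'}.$$

A triangulated torus with $V$ vertices has $3V$ edges and $2V$ triangles. Summing Lemma~\ref{fan} over the vertices, we get
$$\sum_{\text{edges}}(\beta+\bar\beta)-18V+6V-\sum_{\text{triangles}}\Bigl(r+\frac2r\Bigr)=-12V .$$
Hence $\sum\kappa=\sum(r+2/r)-\sum3/r=\sum(r-1/r)$. Theorem~B is proved. \qed

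Clearly,~\eqref{GB} remains true if $\Xi$ is replaced by a subgroup of finite index.

\subsection{Proof of Corollary~C}

{\bf 1.} The left-hand side of~\eqref{GB} is positive, so $r_F>1$ for some face $F$. By~\cite[Theorem~B]{KPyr}, this face is a triangle.

{\bf 2.} Let the integer points of $S$ generate a sublattice of index $m$. Then $S$ is also the sail of $C$ with respect to this sublattice, which is $\Xi$-invariant. On passing to it, the integer volumes of edges and faces do not change, each $r_F$ is divided by $m$, and each $\kappa_R$ is multiplied by $m$. So the left-hand side of~\eqref{GB} is multiplied by $m$, while the right-hand side does not increase. Hence $m=1$.

{\bf 3.} The given faces can be glued into a torus in finitely many ways, and~\eqref{GB} bounds all the sines. So finitely many LLS-graphs are possible, and Theorem~A applies. \qed

\section{Proof of Theorem~D}

We first follow the scheme of Cauchy's rigidity theorem: we mark the edges at which two sails differ, and compare a local estimate with Euler's formula. This leaves only the case of a net, which we treat by means of equation~\eqref{P}.

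\subsection{Active edges}

Let $\Phi\colon S\to\tilde S$ be a similarity. We mark the corresponding objects of $\tilde S$ with a tilde. By Proposition~\ref{periods}, a subgroup $H\simeq\z^2$ of finite index in $\Xi$ acts on the faces of $\tilde S$ by periods. A vertex is the intersection of the faces containing it, so $\Phi$ is $H$-equivariant.

Let $A_F$ be the linear map that coincides with $\Phi$ on a face $F$. It preserves the volume of $\conv(0,F)$, so $\det A_F=\pm1$. These maps form a homeomorphism of the open cones, and hence the sign is constant. Replacing $\Phi$ by $-\Phi$ if necessary, we assume that $\det A_F=1$.

\begin{lemma}\label{jump}
Let $R=F\cap F'$ be an edge with an endpoint $v$, and let $e$ be the primitive vector directed from $v$ along $R$. Then there is $\delta\in\r$ such that
$$(A_{F'}-A_F)z=\delta\det(v,e,z)\,\tilde e\qquad\text{for all }z .$$
\end{lemma}

\begin{proof}
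Both maps take $v$ to $\tilde v$ and $e$ to $\tilde e$. We have $m_R=\pm\det(v,e,\cdot)$, so $\tilde m_R\circ A_F=\tilde m_R\circ A_{F'}=m_R$. By~\eqref{kappa2}, the number $\kappa_R$ is the same for both sails. Hence
$$\tilde\nu_F\circ A_{F'}=(\tilde\nu_{F'}-\kappa_R\tilde m_R)\circ A_{F'}=\nu_{F'}-\kappa_Rm_R=\nu_F=\tilde\nu_F\circ A_F .$$
So $A_{F'}-A_F$ vanishes on $v$ and $e$, and its image lies in $\ker\tilde m_R\cap\ker\tilde\nu_F=\r\tilde e$.
\end{proof}

We call the edge {\it active} if $\delta\ne0$. The active edges form an $H$-invariant graph $\Gamma$. Projecting $S$ from the origin onto an open triangle, we draw $\Gamma$ with straight edges. Its angles at a vertex $v$ are identified with angles in the plane $\r^3/\r v$.

\begin{lemma}\label{degree}
Every vertex of $\Gamma$ has degree at least five. At a vertex of degree five, one of the angles between consecutive active edges is at least $\pi$.
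\end{lemma}

\begin{proof}
Put $\omega(y,z)=\det(v,y,z)$. Let $e_1,\dots,e_k$ be the vectors of the active edges at $v$, in counterclockwise order with respect to $\omega$. Summing Lemma~\ref{jump} around $v$, we get
\begin{equation}\label{dep}
\sum_{i=1}^k\delta_i\,\omega(e_i,z)\,\tilde e_i=0\qquad\text{for all }z,
\end{equation}
where all $\delta_i$ are nonzero. The vectors $\tilde e_i$ lie, in cyclic order, on distinct edges of a convex cone containing no lines. So any three of them are independent, and the signs in a dependence among four of them alternate.

Taking a generic $z$, we obtain $k\ge4$. Now take $z=e_j$. The $j$-th term of~\eqref{dep} vanishes, and at most one other term vanishes. So some terms remain, and hence at least four remain. Thus $k\ge5$.

Suppose that $k=5$ and all five angles are less than $\pi$. For each $j$, the signs of $\delta_i\,\omega(e_i,e_j)$ alternate for $i=j+1,\dots,j+4$, with indices taken modulo $5$. Since $\omega(e_{j+1},e_j)<0<\omega(e_{j+4},e_j)$, we have $\delta_{j+1}\delta_{j+4}>0$. So all $\delta_i$ have the same sign. Then $\omega(e_{j+2},e_j)>0$, which means that the counterclockwise angle from $e_j$ to $e_{j+2}$ exceeds $\pi$ for every $j$. But these five angles add up to $4\pi$, a contradiction.
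\end{proof}

The count of convex angles in the next proof is borrowed from the theory of pseudo-triangulations, see~\cite{RSS}.

\begin{proposition}\label{net}
If $\Phi$ is not trivial, then $\Gamma$ is a net.
\end{proposition}

\begin{proof}
If $\Gamma$ is empty, then all $A_F$ equal one linear map. It takes the integer points of $S$ onto those of $\tilde S$. By the second item of Corollary~C it is integer-linear, so $\Phi$ is trivial.

Let $\Gamma$ be nonempty, and let $\Gamma/H$ have $V$ vertices and $E$ edges. Let $V_0$ of these vertices have an angle at least $\pi$. By Lemma~\ref{degree},
$$2E\ge6V-V_0 .$$
Let $D$ be the number of discs among the regions into which $\Gamma/H$ cuts the torus. The other regions have nonpositive Euler characteristic, so $D\ge E-V$. Each disc lifts to a bounded polygonal region of the plane. It has at least three angles less than $\pi$, at the vertices of its convex hull. The total number of angles less than $\pi$ is at most $2E-V_0$. Hence $3(E-V)\le3D\le2E-V_0$, that is,
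$$2E\le6V-2V_0 .$$
Therefore $V_0=0$, and all our inequalities are equalities. Every vertex has degree six, every disc has exactly three angles, and no angles are left for other regions. So $\Gamma$ is a net.
\end{proof}

This proves the first item of Theorem~D.

\subsection{Three lemmas}

\begin{lemma}\label{unique}
A sail contains at most one net.
\end{lemma}

\begin{proof}
Let $\Gamma$ and $\Gamma'$ be nets. The vertices of $\Gamma'$ lying inside a disc of $\Gamma$ form a finite set with at most three other neighbours in $\Gamma'$. But six infinite paths of $\Gamma'$, disjoint except for their origin, start at each of its vertices. So this set is empty. By symmetry, the two nets have the same vertices. An edge of $S$ that joins two such vertices lies in a closed disc of either net, and so it is a side of this disc.
\end{proof}

\begin{lemma}\label{concave}
Let a locally finite triangulated surface in the interior of $C$ meet every interior ray from the origin exactly once. Suppose that $\nu_{t'}(p)>1$ for any adjacent triangles $t$ and $t'$, where $p$ is the vertex of $t$ not in $t'$. Then the function $h$, equal to $\nu_t$ on the cone over each triangle $t$, is concave. In particular, all $\nu_t$ are nonnegative on $C$.
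\end{lemma}

\begin{proof}
Near an inner point of the wall between two adjacent cones we have $h=\min(\nu_t,\nu_{t'})$. So $h$ is concave on every generic segment, and by continuity on every segment. Since $h=\nu_t$ on an open set, we get $\nu_t\ge h>0$ in the interior of $C$.
\end{proof}

\begin{lemma}\label{nodal}
Consider an equation~\eqref{P} invariant under a free action of $\z^2$ with finitely many orbits of nodes. Let $u=\sum c_if_i$, where the $f_i$ are finitely many multiplicative solutions with distinct exponents $p_i$ and all $c_i\ne0$. Then the number of connected components of $\{u>0\}$ does not exceed the number of positive $c_i$.
\end{lemma}

\begin{proof}
We may assume that there are at least two summands. Choose a map $z$ from the nodes to $\z^2$ with $z(\tau t)=z(t)+\tau$. The ratio $f_i(t)/e^{p_i(z(t))}$ lies between two positive constants. Put
$$\Sigma_i(M)=\{t:\ p_i(z(t))\ge p_j(z(t))+M\ \text{ for all }j\ne i\}.$$
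For large $M_0$, the function $u$ has the sign of $c_i$ on $\Sigma_i(M_0)$. By periodicity, any nodes $t$, $t'$ are joined by a path along which $z$ stays within a bounded distance of the segment $[z(t),z(t')]$. So for large $M$ any two nodes of $\Sigma_i(M)$ are joined inside $\Sigma_i(M_0)$. It is therefore enough to show that every component $\Omega$ of $\{u>0\}$ meets some $\Sigma_i(M)$.

Suppose that it does not. Then at each node of $\Omega$ the two largest numbers $p_i(z)$, $p_j(z)$ differ by less than $M$. So $u\le c\sqrt{f_if_j}$ at this node, where $c$ is a constant.

The operator $P$ acts on the finite-dimensional space of functions satisfying $f\circ\tau=e^{q(\tau)}f$. It acts by an irreducible nonnegative matrix that depends continuously on $q$. By the Cauchy--Schwarz inequality, $P\sqrt{f_if_j}\le\sqrt{f_if_j}$. Equality at a node forces $f_i/f_j$ to take the same value at this node and at all its neighbours. So for $i\ne j$ equality does not hold everywhere. Hence the Perron eigenvalue is less than $1$ for $q=(p_i+p_j)/2$, and also for the four exponents $q+(\pm\epsilon,0)$, $q+(0,\pm\epsilon)$ with small $\epsilon>0$.

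Let $W$ be the sum of positive Perron eigenfunctions for these four exponents, taken over all pairs $i\ne j$. Then $PW<W$ everywhere, and $u/W$ tends to zero at infinity on $\Omega$. So $u/W$ attains a positive maximum $\mu$ on $\Omega$ at some node $t$. Every neighbour of $t$ either lies in $\Omega$ or has $u\le0$. Hence $u(t)=Pu(t)\le\mu PW(t)<\mu W(t)$, a contradiction.
\end{proof}

\subsection{The case of a net}

Put $S_0=S$, and suppose that all three similarities between $S_0$, $S_1$, $S_2$ are nontrivial. By Proposition~\ref{net} and Lemma~\ref{unique}, their active edges form the same net $\Gamma$. Choose a common group of periods $H\simeq\z^2$. For a vertex $p$ of $\Gamma$, denote by $p^j$ its image in $S_j$.

\subsubsection{A common equation}
Replace each disc $t$ of $\Gamma$ in $S_j$ by the flat triangle with the same three vertices. Let $\nu^j_t$ be the covector equal to $1$ on it. Let $t=vyp$ and $t'=vyq$ be adjacent.

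We claim that $\nu^j_{t'}(p^j)$ does not depend on $j$ and exceeds $1$. For each of our similarities, the maps $A_F$ with $F\subset t$ coincide with one map $A_t$. By Lemma~\ref{jump}, the vector $(A_{t'}-A_t)p$ is parallel to the image of the edge $vy$. This gives the independence of $j$.

Further, the six edges of $\Gamma$ at $v$ are directed along the edges of a convex hexagonal cone. Their projections to $\r^3/\r v$ positively span this plane, so a positive combination of their vectors equals $cv$. Applying $\nu_F$ for a face $F\ni v$, we get $c>0$. Thus the vector $v$ is inside the cone. The covector $\nu^0_{t'}$ vanishes on a face of this cone and is positive at $v$. Hence $\nu^0_{t'}(p-v)>0$, and the claim is proved.

Let $t$ have vertices $p_1,p_2,p_3$, and let $t'_i$ be the adjacent triangle opposite to $p_i$. Evaluating at the three vertices, we find
$$\nu^j_t=\sum_{i=1}^3\frac{\nu^j_{t'_i}-\nu^j_t}{\nu^j_{t'_i}(p_i^j)-1}.$$
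So the three families $(\nu^j_t)$ satisfy {\it the same} $H$-invariant equation of the form~\eqref{P}. Its graph is the honeycomb graph dual to $\Gamma$.

For fixed $j$, evaluate $\nu^j_t$ at the generators of the three edges of the cone of $S_j$. We get three solutions. They are linearly independent, since the covectors $\nu^j_{t'_i}-\nu^j_t$ form a basis. They are positive by Lemma~\ref{concave} and (P2), and multiplicative since $H$ acts by periods. By (P3), their exponents are distinct.

Fix a vertex $v$ of $\Gamma$ and put $\psi_j(t)=\nu^j_t(v^j)$. This is a combination of these three solutions with positive coefficients.

\subsubsection{A solution with many zeros}
Let $t_1,\dots,t_6$ be the triangles at $v$, and let $t_i^*$ be the neighbour of $t_i$ opposite to $v$. The functions $\psi_0,\psi_1,\psi_2$ equal $1$ at each $t_i$. By the claim above, they also agree at each $t_i^*$. Choose real $\lambda_0,\lambda_1,\lambda_2$, not all zero and with zero sum, so that
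$$u=\lambda_0\psi_0+\lambda_1\psi_1+\lambda_2\psi_2$$
vanishes at a neighbour of $t_1^*$ other than $t_1$. Then $u$ vanishes at all $t_i$ and $t_i^*$. By the equation at $t_1^*$, it vanishes at all three neighbours of $t_1^*$. Changing the sign of $u$ if necessary, we assume that exactly one $\lambda_j$ is positive. By Lemma~\ref{nodal}, the set $\{u>0\}$ has at most three components.

We show that $u=0$. The planarity argument below is modelled on H.~van der Holst's proof~\cite{vdH} of a theorem of Y.~Colin de Verdi\`ere.

Consider the nodes $t$ such that $u$ vanishes at $t$ and at all its neighbours. Let $Z$ be the connected component of this set that contains $t_1,\dots,t_6,t_1^*$. Let $B$ be the set of nodes outside $Z$ that are adjacent to $Z$. At each node of $B$ we have $u=0$, while $u\ne0$ at some neighbour. By~\eqref{P}, such a node has neighbours of both signs.

Suppose that three nodes of $B$ are adjacent to the same component $\Omega$ of $\{u>0\}$. Choose finite connected subgraphs of $Z$ and of $\Omega$, each adjacent to all three nodes. Surround these subgraphs and the three nodes by a large cycle. By (P1), each of the three nodes is joined to this cycle through $\{u<0\}$. The cycle together with the joining paths is a third connected subgraph adjacent to the three nodes. We obtain a $K_{3,3}$ minor of a planar graph, which is impossible. Hence $B$ has at most $2\cdot3=6$ nodes.

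The three lines of the triangular tiling through $v$ cut it into six sectors. In the $i$-th sector, take the strips of triangles along its two sides and remove $t_i$ and $t_i^*$ from them. We get two disjoint infinite paths that start at neighbours of $t_i^*$. Take both paths in the first sector. In each of the other five sectors take one path, preceded by $t_i^*$. These seven disjoint infinite paths start in $Z\cup B$. One of them avoids $B$, and so it lies in $Z$.

Thus $Z$ is an infinite component of the complement of a finite set in the honeycomb graph. So $u$ vanishes outside a finite set, and $u=0$ by (P1).

\subsubsection{The completion of the proof}
Let $\lambda_i$ be the positive coefficient, and let $\lambda_j<0$. Since $u=0$, by (P3) the three exponents occurring in $\psi_j$ are the three exponents occurring in $\psi_i$, and the corresponding solutions are proportional. So $\nu^j_t=\nu^i_t\circ A^{-1}$ for a linear map $A$ and all $t$. A vertex of $\Gamma$ is the only common point of the planes of its six triangles. Hence the similarity $S_i\to S_j$ agrees with $A$ at all vertices of $\Gamma$. Then all its maps $A_t$ equal $A$, and it has no active edges. This contradiction proves Theorem~D. \qed

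\section{Proof of Theorem~E}

\subsection{Sails with one vertex}

We embed a totally real cubic field in $\r^3$ by its three real embeddings, and we take for $C$ the positive octant. The following lemma is a simple variant of the tests for sails in~\cite{KCon}.

\begin{lemma}\label{test}
Let $\Lambda\ni1$ be a lattice in a totally real cubic field. Let $\varepsilon$ and $\eta$ be totally positive, with $\varepsilon\Lambda=\eta\Lambda=\Lambda$ and with $1,\varepsilon,\eta$ linearly independent. Suppose that
$$\eta/\varepsilon+\gamma\varepsilon=\alpha_1\eta+\alpha_1',\qquad
\varepsilon/\eta+\gamma\eta=\alpha_2\varepsilon+\alpha_2',\qquad
\varepsilon\eta+\gamma=\alpha_3\varepsilon+\alpha_3'\eta$$
for rational numbers satisfying $\gamma>0$ and $\alpha_i+\alpha_i'>1+\gamma$. Suppose also that the pyramids over the triangles $(1,\varepsilon,\eta)$ and $(\varepsilon,\eta,\varepsilon\eta)$ are completely empty. Then the torus of the sail of $\Lambda$ consists of one vertex, three edges, and these two triangles.
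\end{lemma}

\begin{proof}
Take the triangulation of $\r^2$ by the integer translates of the triangles $(0,0),(1,0),(0,1)$ and $(1,0),(0,1),(1,1)$. Map it to $C$ by $(i,j)\mapsto\varepsilon^i\eta^j$, affinely on each triangle. Compose this map with the projection $y\mapsto(\log(y_1/y_3),\log(y_2/y_3))$. The composition is equivariant with respect to a homomorphism $\ell$ from $\z^2$ to the translations of the plane. Since $\gamma>0$, adjacent triangles go to opposite sides of their common edge. So the composition is locally a branched covering. In particular, it is open.

If the image of $\ell$ were contained in a line, a nonzero linear function vanishing on this line would induce an open map from $\r^2/\z^2$ to $\r$. This is impossible, so $\ell$ is an isomorphism onto a lattice. We obtain a branched covering of tori that induces an isomorphism of the fundamental groups. Its degree is $\pm1$, so it is a homeomorphism. Thus our surface meets each ray interior to $C$ exactly once.

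The inequalities $\alpha_i+\alpha_i'>1+\gamma$ are the assumption of Lemma~\ref{concave}. So the set $\{h\ge1\}$ is convex, and the triangles are its faces. Since the pyramids are completely empty, this set contains all nonzero points of $\Lambda\cap C$. It is also contained in their convex hull. Hence the surface is the sail. Finally, any period takes $1$ to a vertex $\varepsilon^i\eta^j$. Being diagonal, it is the multiplication by $\varepsilon^i\eta^j$.
\end{proof}

\subsection{Nonequivalent sails with the same faces}

Let $x\ge2$ and $j\ge2$, and put $(a,p,b)=(p_{j-1},p_j,p_{j+1})$, where the sequence is defined as in Theorem~E. Then
$$0<a<p<b,\qquad x\le p,\qquad a+b=xp,\qquad ab=p^2-1 .$$
Put $Q(t)=t^2-xt+1$ and
$$\chi(t)=(t-1)Q(t)-t(pt-b)=t^3-(x+p+1)t^2+(x+b+1)t-1 .$$
Let $\varepsilon$ be a root of $\chi$. Put $\eta=Q(\varepsilon)$ and $\Lambda=\z[\varepsilon]$.

Let $\theta\ge1$ and $\theta^{-1}$ be the roots of $Q$. We have $(b-p\theta)(b-p\theta^{-1})=p^2-ab=1$, and the second factor is positive. Hence $\chi(\theta^{\pm1})>0$. Also $\chi(0)=-1$ and $\chi(x+1)=x(x+2)-(x+1)(p+a)<0$. So $\chi$ has roots in $(0,\theta^{-1})$, $(\theta,x+1)$, and $(x+1,\infty)$. None of them is $\pm1$, so $\chi$ is irreducible. Both $\varepsilon$ and $\eta$ are totally positive.

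The elements $1,\varepsilon,\eta$ form a basis of $\Lambda$. From $\varepsilon^2=\eta+x\varepsilon-1$ and $(\varepsilon-1)\eta=\varepsilon(p\varepsilon-b)$ we get
\begin{equation}\label{rel}
\begin{aligned}
\eta/\varepsilon+p\varepsilon&=\eta+b,\\
\varepsilon\eta+p&=a\varepsilon+(p+1)\eta,\\
\varepsilon/\eta+p\eta&=(p^2+p-b)\varepsilon+(p-a).
\end{aligned}
\end{equation}
To check the last relation, multiply it by $\eta$ and use the second relation together with its consequence
$$\eta^2=\bigl((p+1)(p+1-x)+a+1\bigr)\eta+\bigl((p+1)a-p\bigr)\varepsilon-(p^2+p-b).$$
Since $\varepsilon$ is a unit of $\Lambda$, the last relation of~\eqref{rel} shows that $\eta$ is a unit too. The sums of the coefficients on the right in~\eqref{rel} exceed $p+1$ by the positive numbers
\begin{equation}\label{sines}
b-p,\qquad a,\qquad p(p+1-x)-1 .
\end{equation}

The tetrahedron $(0,1,\varepsilon,\eta)$ has volume $1$. The tetrahedron $(0,\varepsilon,\eta,\varepsilon\eta)$ has volume $p$. The quotient of $\Lambda$ by the lattice spanned by $\varepsilon,\eta,\varepsilon\eta$ is generated by $1=(a\varepsilon+(p+1)\eta-\varepsilon\eta)/p$. So the nonzero lattice points of the half-open parallelepiped on these three vectors have coordinates $(\{ai/p\},\,i/p,\,1-i/p)$, where $0<i<p$. Since $a$ and $p$ are relatively prime, the sum of these coordinates exceeds $1$. So this tetrahedron is empty.

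By Lemma~\ref{test}, the torus of the sail consists of two empty triangles at distances $1$ and $p$. By~\eqref{kappa} and~\eqref{kappa2}, the numbers~\eqref{sines} are the integer sines of its three edges.

For $x=2$ we have $p_j=j$. So every $p\ge2$ occurs, and the sines are $1$, $p-1$, $p^2-p-1$. These sails were found by Korkina~\cite{Kor2}. For $x\ge3$ and $j\ge3$, all three numbers~\eqref{sines} exceed $1$. Hence such a sail is not equivalent to Korkina's sail with the same $p$. The first item of Theorem~E is proved.

For example, for $p=8$ the two polynomials are $t^3-11t^2+12t-1$ and $t^3-12t^2+25t-1$. The corresponding sines are $1,7,55$ and $13,3,47$.

\begin{remark}\label{golden}
For $x=p=2$ all three sines equal $1$. So the map $\varepsilon^i\eta^j\mapsto\varepsilon^j\eta^i$ defines a similarity of this sail to itself. It is not linear, because $\varepsilon\eta+2=\varepsilon+3\eta$. Thus nontrivial similarities exist.
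\end{remark}

\subsection{A sail without faces at distance one}

Let $\varepsilon$ be a root of the irreducible polynomial $\chi(t)=t^3-41t^2+250t-1$, and put
$$\eta=\frac{9-\varepsilon}{67-2\varepsilon}.$$
We have $\chi(0)<0<\chi(1)$ and $\chi(9)=8\chi(67/2)=-343$. So the roots lie in $(0,1)$, $(1,9)$, and $(67/2,\infty)$. Hence $\varepsilon$ and $\eta$ are totally positive, and both have norm $1$. They satisfy
$$2\eta/\varepsilon+9\varepsilon=\eta+67,\qquad
2\varepsilon/\eta+9\eta=67\varepsilon+1,\qquad
2\varepsilon\eta+9=\varepsilon+67\eta .$$
The third relation is the definition of $\eta$. After clearing denominators, the first two become $18\chi(\varepsilon)=0$ and $126\chi(\varepsilon)=0$. The inequalities of Lemma~\ref{test} hold, since $68>11$.

The relations give
$$2\varepsilon^2=-1+15\varepsilon+7\eta,\qquad 2\eta^2=-67+7\varepsilon+499\eta .$$
In particular, $1,\varepsilon,\eta$ are independent. Let $\Lambda$ be generated by these three elements and by $g=(1+\varepsilon+\eta)/2$. It consists of the elements $(k+l\varepsilon+m\eta)/2$ with integers $k,l,m$ of the same parity. So $\Lambda$ contains $\varepsilon^2$, $\varepsilon\eta$, $\eta^2$, and also
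$$\varepsilon g=(-5+9\varepsilon+37\eta)/2,\qquad \eta g=-19+2\varepsilon+142\eta .$$
Since the norms equal $1$, we get $\varepsilon\Lambda=\eta\Lambda=\Lambda$.

The tetrahedron $(0,1,\varepsilon,\eta)$ has volume $2$. The only nonzero lattice point of its half-open parallelepiped is $g$. So it is empty, and its base is at distance $2$.

The tetrahedron $(0,\varepsilon,\eta,\varepsilon\eta)$ has volume $9$, and $1=(\varepsilon+67\eta-2\varepsilon\eta)/9$. So the nonzero lattice points of its half-open parallelepiped have coordinates
$$\tfrac19(1,4,7),\qquad\tfrac19(2,8,5),\qquad\tfrac19(3,3,3),\qquad\tfrac19(6,6,6),$$
up to cyclic permutations. The sums of the coordinates are $4/3$, $5/3$, $1$, and $2$. So the pyramid is completely empty, and the only lattice point of its base other than the vertices is the centroid. The base therefore has integer volume $3$ and lies at distance $3$. This is the exceptional pyramid $W$ of~\cite[Theorem~A]{KPyr}.

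Lemma~\ref{test} now gives the second item of Theorem~E. \qed

All three sines of this sail equal $19$, and~\eqref{GB} reads $3\cdot\frac{19}{6}=\frac32+8$.

\section{Unsolved questions and problems}

The nontrivial similarity of Remark~\ref{golden} takes a sail to itself. We do not know whether the bound of two classes in Theorem~D is attained.

\begin{problem}
Do there exist two similar but nonequivalent periodic two-dimensional sails?
\end{problem}

Our proof of Theorem~D uses Euler's formula on a two-dimensional torus. So the following cases of Arnold's problem remain open.

\begin{problem}
Does an analogue of Theorem~D hold for nonperiodic sails? Is the number of periodic sails with given facets, gluing, distances and sines bounded in terms of the dimension?
\end{problem}

In the first item of Theorem~E the faces agree as integer polygons and have equal distances. We do not claim that the pyramids over them are equivalent.

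\begin{problem}
Is a periodic two-dimensional sail determined by the gluing and the integer-linear types of its faces?
\end{problem}

\begin{problem}
Are there infinitely many nonequivalent periodic two-dimensional sails without faces at integer distance $1$?
\end{problem}

\end{document}
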